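# A short proof of the convergence rates of the MLE in the hypergraph β-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandy and Bhattacharya proved that the maximum likelihood estimator (MLE) in the layered hypergraph β-model exists, is unique, and converges at the optimal rates in $\ell_2$ and $\ell_\infty$. We give a self-contained proof of about one page, with explicit constants. We maximize the likelihood over a cube centred at the true parameter, which gives one inequality per vertex. The sum of these inequalities is the $\ell_2$ bound. Each inequality separately then gives the $\ell_\infty$ bound. This shows that the maximizer is interior to the cube, so it is the MLE.

## 1. The theorem

Let $\psi(t)=1/(1+\exp(-t))$. For $x\in\mathbb R^n$ and $e\subseteq[n]$, write $x(e)=\sum_{v\in e}x_v$.

In the *$s$-uniform β-model* with parameter $\beta\in\mathbb R^n$, each $s$-subset $e$ of $[n]$ is an edge with probability $\psi(\beta(e))$, independently of the others. Let $X_e$ be the indicator that $e$ is an edge, and let $d_v=\sum_{e\ni v}X_e$ be the degree of $v$. Sums over $e$ always run over $s$-subsets. The likelihood equations are
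$$
\sum_{e\ni v}\psi\big(\hat\beta(e)\big)=d_v\qquad(v\in[n]).\tag{1}
$$

The *$r$-layered model* of Stasi et al. [10] consists of independent $s$-uniform models with parameters $\beta_s$, for $2\le s\le r$. Its likelihood equations are the systems (1), one for each layer. The main theorem of Nandy and Bhattacharya is the following.

**Theorem A** ([7, Theorem 2.1]). *Fix $r\ge2$ and $M>0$, and suppose that $\|\beta_s\|_\infty\le M$ for $2\le s\le r$. With probability $1-o(1)$, the likelihood equations have a unique solution, and for every $2\le s\le r$ it satisfies*
$$
\|\hat\beta_s-\beta_s\|_2\le C_{s,M}\sqrt{\frac1{n^{s-2}}},
\qquad
\|\hat\beta_s-\beta_s\|_\infty\le C_{s,M}\sqrt{\frac{\log n}{n^{s-1}}}.
$$

We prove it in the following finite-sample form.

**Theorem 1.** *Consider the $s$-uniform model with $s\ge2$, $n\ge 2s$ and $\|\beta\|_\infty\le M$. Put*
$$
N=\binom{n-1}{s-1},\qquad
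\kappa=\psi'\big(s(M+1)\big),\qquad
\delta=\frac1{\kappa\sqrt N}\Big(\sqrt{2\log n}+\frac{s^{3/2}}{2\kappa}\Big).
$$
*Suppose that $\delta<1$. Then, with probability at least $1-2n^{-3}-\exp(-n/2)$, the system (1) has exactly one solution $\hat\beta\in\mathbb R^n$, and*
$$
\|\hat\beta-\beta\|_2\le\frac2\kappa\sqrt{\frac{sn}{N}},
\qquad
\|\hat\beta-\beta\|_\infty\le\delta .
$$

Since $N\ge(n/s)^{s-1}$, these bounds have the orders stated in Theorem A, and $\delta<1$ for all large $n$. A union bound over the $r-1$ layers therefore gives Theorem A in full, including the layer $s=2$.

## 2. Previous proofs and what is new

**Graphs.** For $s=2$, existence and the $\ell_\infty$ rate are due to Chatterjee, Diaconis and Sly [1]. They used a fixed-point iteration and a stable form of the Erdős–Gallai conditions. Rinaldo, Petrović and Fienberg [8] characterized existence through the polytope of degree sequences. Yan and Xu [12] proved asymptotic normality.

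**Hypergraphs.** The proof of Theorem A in [7, Appendices A and F] has three parts.

1. The $\ell_2$ rate is derived assuming that a solution exists. This uses strong convexity and a net argument, and treats $s=2$ and $s\ge3$ separately.
2. Existence is obtained by a limiting argument. This first identifies the convex hull of the degree sequences with the closure of the set of expected degree sequences.
3. The $\ell_\infty$ rate uses the leave-one-out method from ranking problems [2, 3]. It involves $n$ auxiliary constrained estimators, two comparison lemmas, a second net argument and a pair of coupled error inequalities.

Recently, Vojnović and Wang [11] gave finite-sample existence conditions for general designs, using interior representations of the degree sequence and separating vectors. They also bounded the mean squared error of the MLE over a box. Those results do not give the $\ell_\infty$ rate. For $s\ge3$, I know of no earlier proof of that rate other than the one in [7].

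**What is new.** The contribution is the proof. Existence and both rates follow from a single inequality, (6) below, at a single point and for all $s\ge2$ at once. The proof needs no separate existence theorem, leave-one-out estimator, net, iteration or approximate matrix inverse. Beyond calculus and elementary probability, it uses only Hoeffding's lemma and inequality.

**What is borrowed.** The identity (2) and its use for an $\ell_2$ bound appear in [7]. So does a Cauchy–Schwarz estimate of the off-diagonal terms, applied there to the leave-one-out estimators. Solving a constrained problem and then showing that the constraint is inactive is a standard device; see [4] for a related localization in the Bradley–Terry model. The Gaussian averaging in Lemma 3 is also standard; see [6].

## 3. The proof

Every vertex lies in $N$ of the $s$-subsets. Every pair of distinct vertices lies in $K$ of them, where
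$$
K=\binom{n-2}{s-2}=\frac{s-1}{n-1}\,N\le\frac{sN}{n}\le\frac N2 .
$$
Expanding the squares gives, for all $x\in\mathbb R^n$,
$$
\sum_e x(e)^2=(N-K)\|x\|_2^2+K\Big(\sum_v x_v\Big)^2,
\quad\text{so}\quad
\frac N2\|x\|_2^2\le\sum_e x(e)^2\le sN\|x\|_2^2.\tag{2}
$$

**Lemma 2.** *Let $0<a\le w_e\le b$ for all $e$. Suppose that $x,z\in\mathbb R^n$ satisfy*
$$
x_v\sum_{e\ni v}w_e\,x(e)\le x_vz_v\qquad\text{for every }v.\tag{3}
$$
*Then*
$$
\|x\|_2\le\frac{2\|z\|_2}{aN},
\qquad
\|x\|_\infty\le\frac1{aN}\Big(\|z\|_\infty+\frac{2sb}{a}\cdot\frac{\|z\|_2}{\sqrt n}\Big).
$$

*Proof.* Sum (3) over $v$ and use (2):
$$
\frac{aN}2\|x\|_2^2\le\sum_e w_e\,x(e)^2\le\langle x,z\rangle\le\|x\|_2\|z\|_2 .
$$
This gives the first bound.

Now fix $v$ with $x_v\neq0$. In the sum $\sum_{e\ni v}w_e\,x(e)$, the coefficient of $x_v$ is at least $aN$, and the coefficient of each other $x_u$ lies in $[0,bK]$. Dividing (3) by $|x_v|$ therefore gives
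$$
aN|x_v|\le|z_v|+bK\|x\|_1\le|z_v|+\frac{sbN}{\sqrt n}\|x\|_2 .
$$
Substituting the first bound gives the second. ∎

Let $\xi=d-\mathbb E d$ be the centred degree vector.

**Lemma 3.** *With probability at least $1-2n^{-3}-\exp(-n/2)$,*
$$
\|\xi\|_\infty\le\sqrt{2N\log n}
\qquad\text{and}\qquad
\|\xi\|_2\le\sqrt{snN}.\tag{4}
$$

*Proof.* Each $d_v$ is a sum of $N$ independent indicators. Hoeffding's inequality [5] gives $\mathbb P(|\xi_v|>\tau)\le2\exp(-2\tau^2/N)$. By a union bound, the first inequality fails with probability at most $2n^{-3}$.

Hoeffding's lemma [5] states that $\mathbb E\exp(\lambda(X-\mathbb EX))\le\exp(\lambda^2/8)$ for every $[0,1]$-valued $X$ and every real $\lambda$. For $t\in\mathbb R^n$ we have $\langle t,\xi\rangle=\sum_e t(e)(X_e-\mathbb EX_e)$. Hence independence and (2) give
$$
\mathbb E\exp\langle t,\xi\rangle\le\exp\big(sN\|t\|_2^2/8\big).\tag{5}
$$
Take $t=\sqrt{2/(sN)}\,g$, where $g$ is a standard Gaussian vector independent of $\xi$, and average over $g$. This yields
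$$
\mathbb E\exp\Big(\frac{\|\xi\|_2^2}{sN}\Big)\le\mathbb E\exp\Big(\frac{\|g\|_2^2}4\Big)=2^{n/2}.
$$
By Markov's inequality, the second inequality in (4) fails with probability at most $2^{n/2}\exp(-n)\le\exp(-n/2)$. ∎

**Proof of Theorem 1.** Assume (4). Up to an additive constant, the negative log-likelihood at $\beta+x$ is
$$
F(x)=\sum_e\log\big(1+\exp(\beta(e)+x(e))\big)-\langle d,x\rangle .
$$
Its partial derivatives are
$$
\partial_vF(x)=\sum_{e\ni v}\big[\psi(\beta(e)+x(e))-\psi(\beta(e))\big]-\xi_v ,
$$
and $\beta+x$ solves (1) exactly when $\nabla F(x)=0$. The Hessian of $F$ is the quadratic form $y\mapsto\sum_e\psi'(\beta(e)+x(e))\,y(e)^2$, which is positive definite by (2). So $F$ is strictly convex, and (1) has at most one solution in $\mathbb R^n$.

Let $x$ minimize $F$ on the compact cube $[-1,1]^n$. Moving one coordinate of $x$ towards $0$ keeps the point in the cube, so it cannot decrease $F$. Hence
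$$
x_v\,\partial_vF(x)\le0\qquad\text{for every }v.\tag{6}
$$

By the mean value theorem,
$$
\psi(\beta(e)+x(e))-\psi(\beta(e))=w_e\,x(e),
$$
where $w_e=\psi'(\theta_e)$ for some $|\theta_e|\le s(M+1)$. The function $\psi'$ is even and decreasing on $[0,\infty)$, so $\kappa\le w_e\le\frac14$. Thus (6) is exactly (3) with $z=\xi$, $a=\kappa$ and $b=\frac14$. Lemma 2 and (4) give
$$
\|x\|_2\le\frac2\kappa\sqrt{\frac{sn}N},
\qquad
\|x\|_\infty\le\frac1{\kappa N}\Big(\sqrt{2N\log n}+\frac{s}{2\kappa}\sqrt{sN}\Big)=\delta<1 .
$$
So $x$ is an interior point of the cube, and $\nabla F(x)=0$. Therefore $\hat\beta=\beta+x$ solves (1) and satisfies both bounds. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Why the other steps are unnecessary

**Leave-one-out estimators.** Their purpose is to decouple the estimation error from the randomness at one vertex. Our weights $w_e$ do depend on the data, but Lemma 2 holds for all weights in $[a,b]$, so nothing needs decoupling. The other coordinates affect $x_v$ by at most a constant times their average size $\|x\|_1/n$. The $\ell_2$ bound already makes that average $O(N^{-1/2})$.

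**A separate case for graphs.** When $s=2$, the $\ell_2$ error has order one. The strong convexity argument in [7] then gives
$$
\|\hat\beta-\beta\|_2\exp\big(-2\|\hat\beta-\beta\|_\infty\big)\le C,
$$
which is useful only once $\hat\beta$ is known to be bounded. On the cube, the curvature has a fixed lower bound from the start. Removing the constraint requires only that the $\ell_\infty$ error be less than $1$, and that error tends to zero for every $s\ge2$.

**An existence theorem.** The inequality (6) holds on the boundary of the cube as well as inside it. The error bounds are therefore available before the MLE is known to exist, and they imply that it does.

## 5. Two by-products

This section is not needed for Theorem A. Throughout it, implied constants depend only on $s$ and $M$.

First, a second application of Lemma 2 gives the central limit theorem [7, Theorem 2.3]. It replaces the entrywise approximation of the inverse Fisher information used in [7, Appendix C].

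**Corollary 4.** *Fix $s$ and $M$, let $\|\beta\|_\infty\le M$, and put $\sigma_v^2=\operatorname{Var}d_v$. With probability $1-O(n^{-3})$,*
$$
\max_v\Big|\sigma_v(\hat\beta_v-\beta_v)-\frac{\xi_v}{\sigma_v}\Big|=O\Big(\frac{\log n}{\sqrt n}\Big).
$$
*Consequently, for vertex sets $J$ of fixed size, $\big(\sigma_v(\hat\beta_v-\beta_v)\big)_{v\in J}$ converges in distribution to a standard Gaussian vector. In the layered model the convergence is joint over the layers, with independent limits.*

*Proof.* Let $H$ be the covariance matrix of $d$. With $w_e=\psi'(\beta(e))\in[\kappa,\frac14]$, we have $(Hx)_v=\sum_{e\ni v}w_e\,x(e)$ for all $x$. In particular, $\kappa N\le\sigma_v^2\le N$, and $0\le H_{uv}\le sN/n$ for $u\ne v$.

Put $x=\hat\beta-\beta$ and $y_v=\xi_v/\sigma_v^2$. On the event of Theorem 1, a Taylor expansion of (1), using $|\psi''|\le1$, gives
$$
\|Hx-\xi\|_\infty\le N(s\delta)^2=O(\log n).
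$$

Next,
$$
(Hy-\xi)_v=\sum_{u\ne v}\frac{H_{uv}}{\sigma_u^2}\,\xi_u=\langle t^{(v)},\xi\rangle,
$$
where $t^{(v)}$ is deterministic and $\|t^{(v)}\|_2=O(n^{-1/2})$. By (5) and the Chernoff bound, $|\langle t^{(v)},\xi\rangle|$ exceeds $\|t^{(v)}\|_2\sqrt{2sN\log n}$ with probability at most $2n^{-4}$.

Hence, with probability $1-O(n^{-3})$, the vector $z=H(x-y)$ satisfies
$$
\|z\|_\infty=O\Big(\log n+\sqrt{N(\log n)/n}\Big).
$$
The pair $(x-y,z)$ satisfies (3) with equality. Since $\|z\|_2\le\sqrt n\,\|z\|_\infty$, Lemma 2 gives $\|x-y\|_\infty=O(\|z\|_\infty/N)$. Multiplying by $\sigma_v\le\sqrt N$ and using $N\ge n-1$ proves the first claim.

The vector $(\xi_v/\sigma_v)_{v\in J}$ is a sum of independent centred vectors, one for each $e$, each of norm $O(\sqrt{|J|/N})$. Its covariance matrix has unit diagonal and off-diagonal entries $O(1/n)$. Lindeberg's central limit theorem gives the Gaussian limit. Joint convergence follows from the independence of the layers. ∎

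Second, the same proof covers sparse hypergraphs.

**Corollary 5.** *There is a constant $C=C(s,M)$ with the following property. Let $n\ge2s$ and $\mu\le0$, suppose that $|\beta_v-\mu|\le M$ for all $v$, and put $\rho=\exp(s\mu)$. If $\rho N>C\log n$, then with probability at least $1-2n^{-3}$ the system (1) has a unique solution, and*
$$
\|\hat\beta-\beta\|_\infty\le\sqrt{\frac{C\log n}{\rho N}} .
$$

*Proof.* Let $x$ minimize $F$ on $[-1,1]^n$ as before, and put $L=s(M+1)$. We have $\rho/4\le\psi'(s\mu)\le\rho$ and $|(\log\psi')'|\le1$. So the mean value weights $w_e$ and the variances of the $X_e$ all lie between $a=\rho\exp(-L)/4$ and $b=\rho\exp(L)$.

Bernstein's inequality gives
$$
\mathbb P(|\xi_v|>\tau)\le2\exp\Big(-\frac{\tau^2}{2bN+2\tau/3}\Big).
$$
Thus $\|\xi\|_\infty\le\sqrt{8bN\log n}+3\log n$ with probability at least $1-2n^{-3}$. If $\rho N\ge\log n$, then on this event (6) and Lemma 2 give
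$$
\|x\|_\infty\le\Big(1+\frac{2sb}a\Big)\frac{\|\xi\|_\infty}{aN}\le\sqrt{\frac{C\log n}{\rho N}}
$$
for a suitable $C=C(s,M)\ge1$. When $\rho N>C\log n$, the point $x$ is interior, and we conclude as in Theorem 1. ∎

Existence at this order of density was proved, in greater generality, in [11]. For graphs, Shao et al. [9] obtained this $\ell_\infty$ rate for a regularized MLE.
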